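\documentclass[draftcls,onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\Top}{\mathrm{T}}
\newcommand{\Lop}{\mathrm{L}}
\newcommand{\Dop}{\mathrm{D}}
\newcommand{\dint}{\mathrm{d}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\Form}{\widehat{\mathscr{P}}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{A short proof of the admissibility theorem for\\
Gaussian and sparse stochastic processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the admissibility theorem of Unser, Tafti, and Sun,
which states that the functional $\exp(\int f(\Top\varphi(t))\,\dint t)$ is
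continuous and positive-definite on Schwartz's space for suitable L\'evy
exponents $f$ and linear operators $\Top$. The proof rests on one formula:
wherever the integral exists, the functional is the limit of the characteristic
functionals of finite sums of i.i.d.\ random Dirac impulses.
Positive-definiteness and a modulus of continuity then follow by expanding a
square. The argument needs no L\'evy--Khintchine formula, no derivative of $f$,
no density argument, and no prior construction of the noise. For operators with
values in $L_p$, the bound $|f(u)|\le C|u|^p$ is sufficient for any $p>0$. For
operators from Schwartz's space into itself, the original statement tacitly
assumes that the integral exists. We show that this assumption cannot be
dropped, and that no other is needed.
\end{abstract}

\section{Introduction}

Many continuous-time signal models, Gaussian as well as sparse, are specified by
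an equation $\Lop s=w$, where $\Lop$ is a linear operator and $w$ is a white
noise with L\'evy exponent $f$ \cite{UTS,UT}. If $\Top$ is a left inverse of the
adjoint $\Lop^\ast$, the natural candidate for the characteristic functional of
$s$ is
\begin{equation}
\label{eq:Ps}
\Form_s(\varphi)=\exp\left(\int_\R f\big(\Top\varphi(t)\big)\,\dint t\right).
\end{equation}
By the Minlos--Bochner theorem, such a process exists as soon as \eqref{eq:Ps}
is continuous, positive-definite, and normalized on Schwartz's space $\Sch$.
Unser, Tafti, and Sun supply these properties in their admissibility theorem
\cite[Theorem 3]{UTS}, on which their constructions depend. It has two cases:
either $\Top$ maps $\Sch$ continuously into itself, or $\Top$ maps $\Sch$
continuously into $L_p$, with $1\le p<\infty$, and
\begin{equation}
\label{eq:padm}
|f(u)|+|u|\,|f'(u)|\le C|u|^p,\qquad u\in\R.
\end{equation}

The proof in \cite{UTS} takes the properties of the noise functional as known
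and transfers them through $\Top$; in the second case, continuity is derived
from the bound on $f'$ and H\"older's inequality. The underlying result of
Gelfand and Vilenkin \cite[Ch.~III]{GV}, however, concerns smooth test functions
with compact support, and $\Top\varphi$ is in general not one of them. Fageot,
Amini, and Unser \cite{FAU} carried out the extension. They obtain continuity
from estimates on the L\'evy--Khintchine formula, under moment conditions that
allow for $p<1$ and non-differentiable $f$, and then import
positive-definiteness from \cite{GV} by density. Dalang and Humeau \cite{DH}
proved that a moment condition is necessary for the noise to be tempered. Fageot
and Humeau \cite{FH} identified the full domain of the noise by means of the
integration theory of Rajput and Rosi\'nski \cite{RR}. One can also reach
positive-definiteness through matrix theory, by invoking Schur's product theorem
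or Schoenberg's theorem on conditionally positive-definite kernels
\cite{Schoenberg,BCR}.

The work closest to the present one is that of Fageot, Uhlmann, and Unser
\cite{FUU}, from which we borrow two ideas. The first is to approximate a L\'evy
noise by impulses whose amplitudes have the characteristic function
$e^{\tau f}$; for random variables, this is de Finetti's classical approximation
(cf.\ \cite[Corollary 8.8]{Sato}). The second is that a bound on $|f|$ gives
continuity at the origin, which positive-definiteness propagates to every point.
In \cite{FUU}, the existence of the limiting process is an input, quoted from
\cite{FAU}. Here, the approximation is what proves existence. To this end, we
replace the infinite Poisson stream by a fixed, finite number of impulses, so
that there is nothing to construct beforehand. Our contributions are as follows.
\begin{enumerate}
\item A limit formula for the noise functional that holds on its whole domain
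(Proposition~\ref{prop:limit}). Its proof is one application of dominated
convergence, and it replaces the theorem of Gelfand and Vilenkin, the density
argument, and the matrix theorems.
\item A proof of the admissibility theorem from this formula
(Theorem~\ref{th:main}). The $L_p$ case takes one line, for all $p>0$ and
without the derivative term in \eqref{eq:padm}.
\item An exact treatment of the first case. Read literally, it is false, because
the integral in \eqref{eq:Ps} may diverge. We prove it for every pair $(f,\Top)$
for which the integral exists, with no moment condition.
\end{enumerate}

Section~\ref{sec:motiv} explains the construction on two examples, and
Section~\ref{sec:background} fixes the notation. The limit formula and its
consequences are established in Section~\ref{sec:impulse}. The theorem is stated
in Section~\ref{sec:adm} and deduced from them in Appendix~II.
Section~\ref{sec:tempered}, which is not needed for the proof, determines when
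the integral exists for all operators on $\Sch$.

\section{Motivation: Gaussian vs.\ Cauchy impulses}
\label{sec:motiv}

Place $n^2$ impulses at independent, uniformly distributed locations $t_k$ in an
interval of length $n$, give them i.i.d.\ amplitudes $a_k$, and observe them
through a function $g$. The result is $X=\sum_k a_kg(t_k)$. If the amplitudes
are centered Gaussian with variance $1/n$, then, given the locations, $X$ is
Gaussian with variance $\frac1n\sum_k g(t_k)^2$. If they are Cauchy with scale
$1/n$, then $X$ is conditionally Cauchy with scale $\frac1n\sum_k|g(t_k)|$.

Since there are $n$ points per unit length, these two sums are Monte Carlo
estimates of $\int g^2$ and $\int|g|$, the quantities that appear in the
Gaussian and Cauchy noise functionals. Unlike a Riemann sum, a Monte Carlo sum
requires no regularity of $g$. Its terms are also i.i.d., so that the
characteristic function of $X$ can be computed exactly. The same computation
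works for every L\'evy exponent.

\section{Mathematical background}
\label{sec:background}

\subsection{Function spaces}

Test functions and their images under $\Top$ are real-valued Borel functions on
$\R$. For $0<p<\infty$, we write $\|g\|_p^p=\int_\R|g(t)|^p\,\dint t$;
convergence in $L_p$ means that this quantity tends to zero for the difference.
The topology of $\Sch$ is defined by the seminorms
$\|\Dop^l\varphi\|_{\infty,m}$, where $\Dop$ is the derivative and
$\|g\|_{\infty,m}=\sup_t\,(1+|t|^m)|g(t)|$. This space is complete and
metrizable, so that Baire's theorem applies: if countably many closed sets cover
$\Sch$, one of them has an interior point.

\subsection{L\'evy exponents}

We use the same definition as \cite{UTS}. Positive-definiteness and Bochner's
theorem are recalled in Appendix~I.

\begin{definition}
A L\'evy exponent is a continuous function $f:\R\to\C$ such that $f(0)=0$ and
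$e^{\tau f}$ is positive-definite for every $\tau>0$.
\end{definition}

By Bochner's theorem, each $e^{\tau f}$ is the characteristic function of a real
random variable. This is all that the proof uses about $f$. In particular,
$|e^f|\le1$, so that $\Re f\le0$. We set
\[
J(g)=\int_\R\big|f\big(g(t)\big)\big|\,\dint t
\qquad\text{and, if $J(g)<\infty$,}\qquad
\Form_w(g)=\exp\left(\int_\R f\big(g(t)\big)\,\dint t\right).
\]
The subscript $w$ is only a label; no process $w$ is assumed to exist. The
identity $e^z-1=z\int_0^1e^{xz}\,\dint x$, with $j^2=-1$ and $z\in\C$, gives
\begin{equation}
\label{eq:exp}
|e^z-1|\le|z|\quad\text{if }\Re z\le0,
\qquad\text{and hence}\qquad
|1-\Form_w(g)|\le J(g).
\end{equation}

\section{Impulse approach to the noise functional}
\label{sec:impulse}

\subsection{The limit formula}

For each $n\ge1$, take independent random variables $t_1,\dots,t_{n^2}$ and
$a_1,\dots,a_{n^2}$, where the $t_k$ are uniform on $[-n/2,n/2]$ and the $a_k$
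have the characteristic function $e^{f/n}$. The finite sum
$w_n=\sum_k a_k\delta(\cdot-t_k)$ acts linearly on arbitrary Borel functions by
\[
\langle w_n,g\rangle=\sum_{k=1}^{n^2}a_k\,g(t_k).
\]
Changing $g$ on a null set leaves this variable almost surely unchanged.

\begin{proposition}[Limit formula]
\label{prop:limit}
If $J(g)<\infty$, then
\begin{equation}
\label{eq:limit}
\Form_w(g)=\lim_{n\to\infty}\E\big\{e^{j\langle w_n,g\rangle}\big\}.
\end{equation}
\end{proposition}

\begin{IEEEproof}
The $n^2$ terms are i.i.d. Averaging over the amplitude and then over the
location, we get
\[
\E\big\{e^{j\langle w_n,g\rangle}\big\}
=\left(\frac1n\int_{-n/2}^{n/2}e^{f(g(t))/n}\,\dint t\right)^{n^2}
=\left(1+\frac{z_n}{n^2}\right)^{n^2},
\qquad
z_n=\int_{-n/2}^{n/2}n\big(e^{f(g(t))/n}-1\big)\,\dint t.
\]
The last integrand tends to $f(g(t))$ and, by \eqref{eq:exp}, is bounded in
modulus by $|f(g(t))|$. By dominated convergence,
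$z_n\to z=\int_\R f(g(t))\,\dint t$. Therefore $(1+z_n/n^2)^{n^2}\to e^z$.
\end{IEEEproof}

\subsection{Positivity and increments}

The two properties that we need hold for each $w_n$ because a squared modulus is
nonnegative, and they pass to the limit.

\begin{proposition}
\label{prop:square}
If $J(g_l-g_m)<\infty$ for $1\le l,m\le N$, then, for all
$\xi_1,\dots,\xi_N\in\C$,
\begin{equation}
\label{eq:pd}
\sum_{l,m=1}^N\Form_w(g_l-g_m)\,\xi_l\overline{\xi_m}\ge0.
\end{equation}
If $J(g)$, $J(h)$, and $J(g-h)$ are finite, then
\begin{equation}
\label{eq:inc}
\big|\Form_w(g)-\Form_w(h)\big|^2\le2\big|1-\Form_w(g-h)\big|\le2J(g-h).
\end{equation}
\end{proposition}

\begin{IEEEproof}
By \eqref{eq:limit}, the sum in \eqref{eq:pd} is the limit of
$\E\{|\sum_l\xi_le^{j\langle w_n,g_l\rangle}|^2\}\ge0$. Next, the
Cauchy--Schwarz inequality gives
\[
\big|\E\big\{e^{j\langle w_n,g\rangle}-e^{j\langle w_n,h\rangle}\big\}\big|^2
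\le\E\big\{\big|e^{j\langle w_n,g\rangle}-e^{j\langle w_n,h\rangle}\big|^2\big\}
=2\Re\big(1-\E\big\{e^{j\langle w_n,g-h\rangle}\big\}\big).
\]
We let $n\to\infty$ and apply \eqref{eq:exp} to obtain \eqref{eq:inc}.
\end{IEEEproof}

The first inequality in \eqref{eq:inc} is the classical increment inequality for
characteristic functions, often named after Krein. It is the reason why no
control on $f'$ is required.

\section{Admissibility of L\'evy-driven processes}
\label{sec:adm}

We can now state the main result. Its deduction from
Proposition~\ref{prop:square} is in Appendix~II.

\begin{theorem}[Admissibility]
\label{th:main}
Consider a L\'evy exponent $f$ and a linear operator $\Top$ on $\Sch$ that
satisfy one of the following conditions:
\begin{enumerate}
\item $\Top:\Sch\to\Sch$ is continuous, and the integral in \eqref{eq:Ps}
exists, that is, $J(\Top\varphi)<\infty$ for all $\varphi\in\Sch$;
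\item $\Top:\Sch\to L_p$ is continuous, and $|f(u)|\le C|u|^p$ for all $u\in\R$,
where $0<p<\infty$.
\end{enumerate}
Then the functional $\Form_s$ in \eqref{eq:Ps} is well-defined, continuous, and
positive-definite on $\Sch$, and $\Form_s(0)=1$. Under the second condition,
\begin{equation}
\label{eq:holder}
\big|\Form_s(\varphi)-\Form_s(\psi)\big|^2\le2C\,\|\Top(\varphi-\psi)\|_p^p,
\qquad\varphi,\psi\in\Sch.
\end{equation}
\end{theorem}

\subsection{Relation to the original statement}

The second condition is weaker than its counterpart in \cite{UTS}, since
\eqref{eq:padm} implies $|f(u)|\le C|u|^p$. It also admits the symmetric
$\alpha$-stable exponents $-|u|^\alpha$ with $\alpha<1$, which were previously
treated in \cite{FAU}.

The first condition is that of \cite{UTS}, together with the requirement that
\eqref{eq:Ps} be defined. This requirement is implicit there: the proof in
\cite{UTS} starts from the premise that $\Form_w$ is a continuous functional on
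all of $\Sch$, which is a stronger assumption. Theorem~\ref{th:main} thus
contains every instance of \cite[Theorem 3]{UTS} in which the defining Lebesgue
integral exists.

\subsection{A divergent example}

That some restriction is unavoidable follows from \cite{DH}. For a direct
verification, take $\Top$ to be the identity and
\[
f(u)=-\sum_{k\ge1}k^{-3/2}|u|^{1/k}.
\]
This is a locally uniformly convergent sum of symmetric stable exponents, hence
a L\'evy exponent. For $\varphi(t)=e^{-t^2}$ and any $\lambda\ne0$,
\[
\int_\R f\big(\lambda\varphi(t)\big)\,\dint t
=-\sqrt\pi\,\sum_{k\ge1}\frac{|\lambda|^{1/k}}{k}=-\infty.
\]
The convention $e^{-\infty}=0$ does not help, since it gives
$\Form_s(\lambda\varphi)=0$ for all $\lambda\ne0$, whereas $\Form_s(0)=1$.

\section{Tempered noises revisited}
\label{sec:tempered}

The integral in \eqref{eq:Ps} exists for every operator from $\Sch$ into itself
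if and only if it exists for the identity. This can be read off the behavior of
$f$ at the origin.

\begin{proposition}
\label{prop:tempered}
We have $J(\varphi)<\infty$ for all $\varphi\in\Sch$ if and only if there are
constants $C,\eta>0$ such that
\begin{equation}
\label{eq:eta}
|f(u)|\le C|u|^\eta\qquad\text{for }|u|\le1.
\end{equation}
\end{proposition}

\begin{IEEEproof}
Sufficiency holds because $f(\varphi(t))$ is continuous, $|\varphi|\le1$ outside
a bounded set, and $\Sch\subset L_\eta$.

Suppose now that \eqref{eq:eta} fails for all $C$ and $\eta$. As $f$ is
continuous, $|f(u)|/|u|^{1/k}$ is then unbounded near the origin for each
$k\ge1$. We can therefore choose $u_k\ne0$ with $|f(u_k)|\ge|u_k|^{1/k}$, so
small that the numbers $R_k=|u_k|^{-1/k}$ satisfy $R_1\ge1$ and $R_{k+1}>4R_k$.
Let $\theta$ be smooth, supported in $[1,4]$, and equal to $1$ on $[2,3]$, and
put $\varphi(t)=\sum_ku_k\theta(t/R_k)$. The terms have disjoint supports, and
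on the $k$th one
\[
|t|^m|\Dop^l\varphi(t)|\le4^m\|\Dop^l\theta\|_\infty\,R_k^{m-k},
\]
which is bounded in $k$. Hence $\varphi\in\Sch$, while
$J(\varphi)\ge\sum_kR_k|f(u_k)|\ge\sum_k1=\infty$.
\end{IEEEproof}

Condition \eqref{eq:eta} holds under the hypothesis of \cite{FAU,DH} that the
L\'evy measure $V$ of $f$ satisfies
$\int_{|a|\ge1}|a|^\eta\,V(\dint a)<\infty$ for some $\eta\in(0,1]$. Indeed, in
the L\'evy--Khintchine formula
\[
f(u)=jb_1u-\frac{b_2u^2}{2}
+\int_{\R\setminus\{0\}}\big(e^{jau}-1-jau\One_{\{|a|<1\}}\big)\,V(\dint a),
\qquad\int\min(1,a^2)\,V(\dint a)<\infty,
\]
the integrand is bounded in modulus by $a^2u^2/2$ for $|a|<1$ and by
$2|au|^\eta$ for $|a|\ge1$.

Under \eqref{eq:eta}, the first case of Theorem~\ref{th:main} is as immediate as
the second. If $m\eta>1$ and $\|\Top\varphi\|_{\infty,m}\le1$, then
\[
J(\Top\varphi)\le C\,\|\Top\varphi\|_{\infty,m}^\eta
\int_\R\frac{\dint t}{(1+|t|^m)^{\eta}},
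\]
and continuity follows from \eqref{eq:inc}. This covers the setting assumed in
\cite{UTS} and reproves \cite[Theorem 3]{FAU} in dimension one. The use of
Baire's theorem in Appendix~II is needed only for the remaining exponents, whose
noise functional is not defined on all of $\Sch$.

\section{Conclusion}

The admissibility theorem follows from the limit
$(1+z_n/n^2)^{n^2}\to e^z$, applied to $n^2$ independent impulses. Because this
limit holds for every function at which the noise functional is defined, the
functional never has to be extended from a smaller space of test functions. The
geometry of the line plays no role: in $\R^d$, one replaces the interval
$[-n/2,n/2]$ by a centered cube of volume $n$.

\appendices

\section*{Appendix I: Classical facts on positive-definiteness}

A complex-valued function $P$ on a real vector space is \emph{positive-definite}
if $\sum_{l,m}P(x_l-x_m)\,\xi_l\overline{\xi_m}\ge0$ for all finite families of
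vectors $x_l$ and complex numbers $\xi_l$.

Bochner's theorem states that a continuous, positive-definite function $P$ on
$\R$ with $P(0)=1$ is of the form $P(u)=\E\{e^{jau}\}$ for some real random
variable $a$. The Minlos--Bochner theorem \cite{GV} states that a continuous,
positive-definite functional $P$ on $\Sch$ with $P(0)=1$ is of the form
$P(\varphi)=\E\{e^{j\langle s,\varphi\rangle}\}$ for a random tempered
distribution $s$, which is unique in law. The latter result turns
Theorem~\ref{th:main} into an existence statement, but is not used to prove it.

\section*{Appendix II: Proof of Theorem \ref{th:main}}

Under either condition, $J(\Top\varphi)<\infty$ for all $\varphi\in\Sch$: this
is assumed in the first, and $J(\Top\varphi)\le C\|\Top\varphi\|_p^p$ in the
second. Thus $\Form_s(\varphi)=\Form_w(\Top\varphi)$ is well-defined, and
$\Form_s(0)=1$. Since $\Top$ is linear, \eqref{eq:pd} with $g_l=\Top\varphi_l$
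shows that $\Form_s$ is positive-definite, while \eqref{eq:inc} gives
\begin{equation}
\label{eq:incs}
\big|\Form_s(\varphi)-\Form_s(\psi)\big|^2
\le2\big|1-\Form_s(\varphi-\psi)\big|
\le2J\big(\Top(\varphi-\psi)\big).
\end{equation}
Only continuity remains, and we begin with the second condition.

2)\quad The right-hand side of \eqref{eq:incs} is at most
$2C\|\Top(\varphi-\psi)\|_p^p$. This proves \eqref{eq:holder}, and hence
continuity.

1)\quad By \eqref{eq:incs}, it suffices to prove continuity at the origin, which
we do by a standard category argument. Fix $\epsilon>0$ and consider the sets
\[
E_k=\Big\{\varphi\in\Sch:\ \int_{|t|>k}\big|f\big(\Top\varphi(t)\big)\big|
\,\dint t\le\epsilon\Big\},\qquad k\ge1.
\]
They cover $\Sch$, and they are closed by Fatou's lemma, since convergence of
$\varphi$ in $\Sch$ entails uniform convergence of $\Top\varphi$. By Baire's
theorem, some $E_k$ contains a set $\varphi_0+U$, where $U$ is a neighborhood of
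the origin. As $f$ is continuous and $f(0)=0$, we may shrink $U$ so that
$\int_{|t|\le k}|f(\Top\varphi(t))|\,\dint t\le\epsilon$ for $\varphi\in U$.

For $\varphi\in U$, let $g=\Top\varphi+\One_{\{|t|>k\}}\Top\varphi_0$. This
function equals $\Top\varphi$ on $[-k,k]$ and $\Top(\varphi_0+\varphi)$
elsewhere, so that $J(g)\le2\epsilon$. Moreover, $J(g-\Top\varphi)\le\epsilon$
because $\varphi_0\in E_k$. By \eqref{eq:exp} and \eqref{eq:inc},
\[
\big|1-\Form_s(\varphi)\big|
\le\big|1-\Form_w(g)\big|+\big|\Form_w(g)-\Form_w(\Top\varphi)\big|
\le2\epsilon+\sqrt{2\epsilon}.
\]
Since $\epsilon$ is arbitrary, $\Form_s$ is continuous at the origin.
\hfill$\blacksquare$

\end{document}
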